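\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newenvironment{demo}[1][Proof]{\noindent\emph{\textbf{#1:}} }{\hfill$\square$\par\bigskip}
\newenvironment{rem}{\noindent\emph{\textbf{Remark:}} }{\par\bigskip}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Gm}{\mathfrak{G}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Um}{\mathcal{U}}
\newcommand{\Wm}{\mathcal{W}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the generic Morse-Smale property for the parabolic equation on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Joly and Raugel that the dissipative equation $u_t=u_{xx}+f(x,u,u_x)$ on $S^1$ is Morse-Smale for a generic non-linearity $f$. Like the original proof, it starts from the Poincar\'e-Bendixson property and from the generic hyperbolicity of equilibria and periodic orbits. Automatic transversality is obtained by counting the sign changes of a single solution of the adjoint equation. The argument treats equilibria and periodic orbits together, and it also proves the transversality theorem of Czaja and Rocha. The remaining connections, between equilibria of equal Morse index, are removed by a Baire argument and Sard's lemma in finite dimension. No exponential dichotomies or asymptotic expansions along connecting orbits are needed.
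\end{abstract}

\section{Introduction}

A dynamical system is Morse-Smale if its non-wandering set is a finite union of hyperbolic equilibria and periodic orbits, whose stable and unstable manifolds meet transversally. The qualitative behaviour of such a system survives small perturbations. This is due to Palis and Smale \cite{PS} for vector fields and to Oliva \cite{Oliva} for dissipative parabolic semi-flows. It is therefore natural to ask in which classes of equations Morse-Smale systems are generic. They are generic among vector fields on compact orientable surfaces \cite{Pei}, but not in higher dimension.

For partial differential equations, the first answer concerned scalar parabolic equations on an interval with separated boundary conditions. There, Henry \cite{He85} and Angenent \cite{Ang86} showed that transversality is automatic. Brunovsk\'y and Pol\'a\v{c}ik \cite{BP} then treated gradient reaction-diffusion equations in any dimension. On the circle the equation is no longer gradient, and it can reproduce any planar flow \cite{SF}, including its saddle connections. Joly and Raugel \cite{JR} proved that it is nevertheless generically Morse-Smale. The purpose of this paper is to give a simpler proof of their theorem.

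\subsection{The parabolic equation on the circle: setting and earlier results}

We fix $s\in(3/2,2)$ and set $X=H^s(S^1)\subset C^1(S^1)$. The equation
\begin{equation}\label{eq}
u_t=u_{xx}+f(x,u,u_x)~,\qquad x\in S^1~,
\end{equation}
generates a local semi-flow $S_f(t)$ on $X$. The non-linearity belongs to $\Gm=C^2(S^1\times\Rm^2,\Rm)$, endowed with the Whitney topology. A neighbourhood of $f$ is thus given by bounding the derivatives of order at most $2$ of $g-f$ by a positive continuous function. The space $\Gm$ is a Baire space, and a subset is {\sl generic} if it contains a countable intersection of dense open sets.

We call $f$ {\sl dissipative} if $S_f(t)$ is globally defined and has a compact global attractor, that is, a compact invariant set attracting all bounded sets. This holds (see \cite{Pol}) if, for some $\varepsilon,\kappa>0$ and some continuous function $k$,
\begin{equation}\label{diss}
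|f(x,u,q)|\leq k(|u|)(1+|q|^{2-\varepsilon})~,\qquad uf(x,u,0)<0~\text{ for }|u|\geq\kappa~.
\end{equation}
A point is {\sl non-wandering} if each of its neighbourhoods $\Um$ meets $S_f(t)\Um$ for arbitrarily large $t$.

A {\sl critical element} $\Gamma$ is an equilibrium or a periodic orbit. Let $\gamma(t)$ be a solution describing $\Gamma$, and let $p$ be its minimal period, with $p=1$ for an equilibrium. The {\sl period map} is $\Pi=DS_f(p)(\gamma(0))$. Counting algebraic multiplicities, we set
$$
i(\Gamma)=\#\{\text{eigenvalues of }\Pi,~|\mu|>1\}~,\qquad
d(\Gamma)=\#\{\text{eigenvalues of }\Pi,~|\mu|\geq1\}~.
$$
The number $i(\Gamma)$ is the {\sl Morse index}. An equilibrium is {\sl hyperbolic} if $d=i$, and a periodic orbit is hyperbolic if $d=i+1$. In both cases, the unstable manifold $W^u(\Gamma)$ has dimension $d(\Gamma)$ and the local stable manifold $W^s_{loc}(\Gamma)$ has codimension $i(\Gamma)$. We write $W^u(\Gamma^-)\pitchfork W^s_{loc}(\Gamma^+)$ if the two tangent spaces span $X$ at every intersection point.

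A solution defined for all $t\in\Rm$ is called {\sl entire}. A {\sl connecting orbit} from $\Gamma^-$ to $\Gamma^+$ is an entire solution which tends to $\Gamma^\pm$ as $t\to\pm\infty$ and is not contained in a critical element. We allow $\Gamma^-=\Gamma^+$. As in \cite{JR}, the orbit is {\sl homoindexed} if $\Gamma^\pm$ are hyperbolic equilibria of equal Morse index.

We use the following two earlier theorems, which are also the starting point of \cite{JR}.

\begin{theorem}\label{thPB} {\bf Poincar\'e-Bendixson property (Fiedler and Mallet-Paret \cite{FMP})}\\
Let $f$ be dissipative and let $\xi\in X$. Either $\omega(\xi)$ is a periodic orbit, or the $\alpha$- and $\omega$-limit sets of each point of $\omega(\xi)$ consist of equilibria.
\end{theorem}

\begin{theorem}\label{thhyp} {\bf Generic hyperbolicity (Joly and Raugel \cite{JRhyp})}\\
For all $f$ in a generic subset $\Om_h$ of $\Gm$, every critical element of \eqref{eq} is hyperbolic.
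\end{theorem}

The proof in \cite{JR} has a third input, the theorem of Czaja and Rocha \cite{CR}: hyperbolic periodic orbits have no homoclinic orbits, and the connections between them are transverse. We do not assume this result, since it comes out of our argument. For non-linearities independent of $x$, transversality had been obtained in \cite{FRW}. Later work concerns higher space dimensions \cite{BJR}, time-periodic equations \cite{SZ} and cyclic feedback systems \cite{CZ}. We know of no second proof of the theorem of \cite{JR} itself.

\subsection{Main results}

The three statements below are due to \cite{JR}, and to \cite{CR} for connections between periodic orbits. Our contribution lies in the proofs.

\begin{theorem}\label{th1} {\bf Automatic transversality}\\
Let $f\in\Gm$ and let $\Gamma^\pm$ be hyperbolic critical elements.\\
1) If there is a connecting orbit from $\Gamma^-$ to $\Gamma^+$, then
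\begin{equation}\label{chain}
i(\Gamma^+)\leq d(\Gamma^+)\leq i(\Gamma^-)\leq d(\Gamma^-)~,
\end{equation}
and the four numbers are equal only if the orbit is homoindexed.\\
2) Unless there is a homoindexed orbit from $\Gamma^-$ to $\Gamma^+$, we have $W^u(\Gamma^-)\pitchfork W^s_{loc}(\Gamma^+)$.
\end{theorem}

\begin{theorem}\label{th2} {\bf Generic absence of homoindexed orbits}\\
For all $f$ in a generic subset $\Om_c$ of $\Gm$, Equation \eqref{eq} has no homoindexed orbit.
\end{theorem}

\begin{theorem}\label{thmain} {\bf Generic Morse-Smale property}\\
For every dissipative $f$ in the generic set $\Om_M=\Om_h\cap\Om_c$, the semi-flow $S_f(t)$ is Morse-Smale:\\
1) its non-wandering set is a finite union of critical elements, all hyperbolic;\\
2) $W^u(\Gamma^-)\pitchfork W^s_{loc}(\Gamma^+)$ for all critical elements $\Gamma^\pm$.
\end{theorem}

\begin{rem}
In \cite{JR}, the sign condition of \eqref{diss} is the weak inequality $uf(x,u,0)\leq0$. For each integer $\kappa$, this defines a closed subset of $\Gm$, in the interior of which the inequality is strict. The boundaries of these sets are nowhere dense. After removing them from $\Om_M$, the theorem also covers the weak condition.
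\end{rem}

In \cite{CR} and \cite{JR}, transversality is proved by finding the asymptotic expansions of the solutions of the linearized equation, and then counting dimensions case by case. We use duality instead. Let $z$ denote the number of sign changes. We show that a function orthogonal to the tangent space of $W^u(\Gamma^-)$ has $z\geq d(\Gamma^-)$, while a function orthogonal to the tangent space of $W^s_{loc}(\Gamma^+)$ has $z\leq i(\Gamma^+)$. Transversality is then immediate when $d(\Gamma^-)>i(\Gamma^+)$. Both bounds follow from one compactness argument in finite dimension, Proposition \ref{key}.

For Theorem \ref{th2}, the proof in \cite{JR} builds a Fredholm map on a space of sequences by means of exponential dichotomies, and applies the Sard-Smale theorem to it. We observe that, for a generic $f$, every connecting orbit must persist under all small perturbations. It is then enough to break one orbit, locally, within a finite-dimensional family. This family leaves the equation unchanged near the two equilibria, so we never need to follow invariant manifolds as $f$ varies.

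Several ingredients are borrowed. The use of the adjoint equation together with the zero number goes back, on an interval, to \cite{Ang86}, and bounds for $z$ on invariant manifolds go back to \cite{BF}. Lemma \ref{kellogg} is a classical fact about Chebyshev systems, in the tradition of Kellogg \cite{Kel}. The comparison with $z(\gamma^+-\gamma^-)$ in Corollary \ref{indices} comes from \cite{CR}. The one-to-one property of Corollary \ref{inj}, and its use to localize a Melnikov integral, come from \cite{JR}. The persistence argument is the one behind Fort's theorem on semi-continuous maps \cite{Fort}. Section \ref{secNW} is a condensed form of the corresponding argument of \cite{JR}, based on a lemma of Butler-McGehee type \cite{BFW}.

\medskip

Section \ref{secprel} lists the standard facts that we use. Section \ref{secsturm} contains all the work on the zero number. Theorems \ref{th1}, \ref{th2} and \ref{thmain} are proved in Sections \ref{sectrans}, \ref{sechomo} and \ref{secNW} respectively.

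\section{Preliminaries}\label{secprel}

\subsection{The semi-flow and the linear equations}\label{secflow}

The facts in this paragraph are standard parabolic theory, see \cite[Chapters 3 and 7]{He81}. We write $Ju=(x,u,u_x)$, so that the non-linear term of \eqref{eq} is $f\circ Ju$.

For $g_1,\dots,g_m\in\Gm$ and $t>0$, the map $(\xi,\lambda)\mapsto S_{f+\sum\lambda_jg_j}(t)\xi$ is of class $C^1$ on its open domain, and its derivatives solve the linearized equations. The smoothing effect gives the following compactness property.

\medskip
\noindent{\bf (C)} {\sl Let $f_n\to f$ in $C^2$ on compact sets, and let $u_n$ be entire solutions for $f_n$ with $\sup_{n,t}\|u_n(t)\|_X<\infty$. Then a subsequence converges in $C^1_{loc}(\Rm,X)$ to an entire solution $u$ for $f$. Along it, $Ju_n\to Ju$ in $C^1_{loc}(S^1\times\Rm)$.}
\medskip

We shall meet linear equations of the form
\begin{equation}\label{lin}
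v_t=v_{xx}+a(x,t)v_x+b(x,t)v~,\qquad a\in C^1(S^1\times\Rm)~,\quad b\in C^0(S^1\times\Rm)~.
\end{equation}
The difference $w=u_1-u_2$ of two entire solutions of \eqref{eq} solves \eqref{lin} with the $C^1$ coefficients
\begin{equation}\label{coef}
(a,b)=\int_0^1(f_{u_x},f_u)\circ J(u_2+\theta w)\,d\theta~.
\end{equation}
For $u_1=u_2=u$, these are the coefficients of the linearization along $u$.

Let $\Phi(t,\sigma)$ be the evolution operator of \eqref{lin}. For $t>\sigma$, it maps $L^2$ into $X$, injectively and with dense range. As an element of $\mathcal{L}(L^2,X)$, it depends continuously on $(a,b)$ for the uniform norm. Its adjoint is thus an injective map from $X^*\supset L^2$ into $L^2$. For $\psi_0\in X^*$, the function $\psi(t)=\Phi(\tau,t)^*\psi_0$, $t<\tau$, solves
\begin{equation}\label{adj}
-\psi_t=\psi_{xx}-a\psi_x+(b-a_x)\psi~.
\end{equation}
After reversal of time, \eqref{adj} is again of the form \eqref{lin}.

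\subsection{The zero number}

For $v\in C^0(S^1)$, let $z(v)$ be the number of sign changes of $v$. It is even when it is finite. It is lower semi-continuous in $C^0$, and it is locally constant in $C^1$ near a function whose zeros are all simple.

\begin{theorem}\label{thzero} {\bf (\cite{Mat,Ang88})}
Let $v\not\equiv0$ solve \eqref{lin} on an open time interval. Then each $v(t)$ has finitely many zeros, and $z(v(t))$ is non-increasing. If $v(t_0)$ has a multiple zero, then $z(v(t_1))>z(v(t_2))$ for $t_1<t_0<t_2$. In particular, the zeros of $v(t)$ are simple except at isolated times.
\end{theorem}

\subsection{The spectrum of the period map}

\begin{theorem}\label{thfloq} {\bf (\cite{AF,Ang88}, see also \cite[Section 2.3]{JRhyp})}
Let $a$ and $b$ be of class $C^1$ and $p$-periodic in $t$. Let $\mu_0,\mu_1,\dots$ be the eigenvalues of $\Pi=\Phi(p,0)$, repeated according to multiplicity and ordered by non-increasing modulus. Then $|\mu_{2k}|>|\mu_{2k+1}|$ for all $k\geq0$. Let $E_0$ be the eigenspace of $\mu_0$, and let $E_j$ be the real generalized eigenspace of $\{\mu_{2j-1},\mu_{2j}\}$ for $j\geq1$. Then each non-zero element of $E_j$ has exactly $2j$ zeros, all simple.
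\end{theorem}

It follows that $z\leq2k$ on $E_0\oplus\dots\oplus E_k$. Indeed, if the last non-zero component of $v$ lies in $E_j$, then $\Pi^{-n}v/\|\Pi^{-n}v\|$ approaches $E_j$. Hence $z(v)\leq z(\Pi^{-n}v)=2j$ for large $n$.

The same bound holds for $\Pi^*$, which is the period map of the time-reversed equation \eqref{adj}. For smooth $a$ and $b$, this is the case just treated. In general, approximate $a$ and $b$ in $C^1$ by smooth periodic functions. Since $\Pi^*$ has the same eigenvalues as $\Pi$, it has the same spectral gaps. So the spectral subspaces converge, and the bound passes to the limit by lower semi-continuity.

A {\sl leading subspace} of $\Pi$ or of $\Pi^*$ is the real generalized eigenspace of the eigenvalues $\{|\mu|>r\}$, for some $r>0$. We shall only need the following consequence of the above.

\medskip
\noindent{\bf (L)} {\sl On a leading subspace of dimension $m$, we have $z\leq m$. Moreover, for each odd $m'\leq m$, this subspace contains a leading subspace of dimension $m'$.}

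\subsection{Invariant manifolds}\label{secman}

We recall the classical local theory, see \cite[Chapters 5, 6 and 8]{He81} and \cite[Section 14]{Ruelle}. Let $\Gamma$ be a hyperbolic critical element. It has an open neighbourhood $U_\Gamma$ with the following properties. The points whose forward orbit stays in $U_\Gamma$ form a $C^1$ submanifold $W^s_{loc}(\Gamma)$. The points having a backward orbit in $U_\Gamma$ form a $C^1$ submanifold $W^u_{loc}(\Gamma)$. These orbits converge to $\Gamma$, and $W^u(\Gamma)=\bigcup_{t\geq0}S_f(t)W^u_{loc}(\Gamma)$.

A solution $u$ which tends to $\Gamma$ as $t\to+\infty$ or $t\to-\infty$ has an {\sl asymptotic phase}. This is a solution $\gamma$ describing $\Gamma$ such that $u(t)-\gamma(t)\to0$. For each $\gamma$, there are two $C^1$ submanifolds through $\gamma(0)$, the strong stable and strong unstable manifolds $W^{ss}$ and $W^{uu}$. If $u$ has phase $\gamma$ at $+\infty$, then $u(np)\in W^{ss}$ for large $n$. If $u$ has phase $\gamma$ at $-\infty$, then $u(-np)\in W^{uu}$ for large $n$. For an equilibrium, these are just $W^s_{loc}$ and $W^u_{loc}$.

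The {\sl conormal space} of a submanifold of $X$ is the annihilator in $X^*$ of its tangent space. At $\gamma(0)$, the four manifolds are described by leading subspaces:
\begin{center}
\begin{tabular}{l|l|l}
space at $\gamma(0)$ & leading subspace of & dimension\\ \hline
tangent to $W^u_{loc}$ & $\Pi$, for $|\mu|\geq1$ & $d(\Gamma)$\\
tangent to $W^{uu}$ & $\Pi$, for $|\mu|>1$ & $i(\Gamma)$\\
conormal to $W^s_{loc}$ & $\Pi^*$, for $|\mu|>1$ & $i(\Gamma)$\\
conormal to $W^{ss}$ & $\Pi^*$, for $|\mu|\geq1$ & $d(\Gamma)$
\end{tabular}
\end{center}

\section{Consequences of the zero number property}\label{secsturm}

\subsection{Sturm spaces}

We call a function on $S^1$ {\sl admissible} if it is continuous and has finitely many zeros. Orthogonality refers to $L^2(S^1)$.

\begin{defi}
Let $V$ be a space of finite dimension $m$ whose non-zero elements are admissible. We call $V$ a {\rm Sturm space} if\\
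(i) $z(v)\leq m$ for all $v\in V$, and\\
(ii) $z(w)\geq m$ for every admissible $w$ orthogonal to $V$.
\end{defi}

The model is the space of trigonometric polynomials of degree at most $k$. The next lemma shows that (i) implies (ii) in odd dimension.

\begin{lemma}\label{kellogg}
Let $V$ be a space of odd dimension $m$ whose non-zero elements are admissible and satisfy $z\leq m$. Then $z(w)>m$ for every admissible $w$ orthogonal to $V$.
\end{lemma}

\begin{demo}
Suppose that $z(w)\leq m$. Cut the circle into $m$ arcs $I_1,\dots,I_m$, on each of which $w$ does not change sign. The linear map $v\mapsto(\int_{I_j}vw)_{1\leq j\leq m}$ sends $V$ into the hyperplane of vectors with zero sum. It therefore vanishes at some $v\neq0$. As $vw$ has finitely many zeros, $v$ changes sign inside each arc. Thus $z(v)=m$, which is impossible because $z(v)$ is even.
\end{demo}

We say that subspaces $V_n$ converge to a finite-dimensional space $E$ if a basis of $V_n$ converges to a basis of $E$. In the next statement, $\gamma$ describes a critical element, with period $p$ and period map $\Pi$, and $(\bar a,\bar b)$ are the coefficients of the linearization along $\gamma$.

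\begin{prop}\label{key}
Consider an equation \eqref{lin} and fix $t\in\Rm$.\\
1) Assume that $(a,b)(\cdot,\cdot-np)\to(\bar a,\bar b)$ locally uniformly. If $V_n$ converges in $L^2$ to a leading subspace $E$ of $\Pi$, then $\Phi(t,-np)V_n$ is a Sturm space of dimension $\dim E$ for large $n$.\\
2) Assume that $(a,b)(\cdot,\cdot+np)\to(\bar a,\bar b)$ in $C^1_{loc}$. If $V_n$ converges in $X^*$ to a leading subspace $E$ of $\Pi^*$, then $\Phi(np,t)^*V_n$ is a Sturm space of dimension $\dim E$ for large $n$.
\end{prop}

\begin{demo}
1) Let $m=\dim E$, which we may assume positive. The space $\Phi(t,-np)V_n$ has dimension $m$ by injectivity, and its non-zero elements are admissible by Theorem \ref{thzero}.

Suppose that (i) fails for infinitely many $n$. Along a subsequence, there are unit vectors $v_n\in V_n$ which converge to some $v\in E$ and satisfy $z(\Phi(t,-np)v_n)>m$. Let $\bar v$ be the solution of the limit equation with $\bar v(0)=v$. It is entire, since $\Pi E=E$. Choose $\tau>0$ such that $\bar v(\tau)$ has only simple zeros. Since $\Phi(\tau-np,-np)v_n\to\bar v(\tau)$ in $C^1$, Theorem \ref{thzero} and (L) give, for large $n$,
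$$
z\big(\Phi(t,-np)v_n\big)\leq z\big(\Phi(\tau-np,-np)v_n\big)=z(\bar v(\tau))\leq z(v)\leq m~.
$$
This contradiction proves (i).

Let $m'$ be the odd number in $\{m-1,m\}$. By (L), $E$ contains a leading subspace $E'$ of dimension $m'$. The orthogonal projection $V_n'$ of $E'$ on $V_n$ converges to $E'$. By what we have just proved, $z\leq m'$ on $\Phi(t,-np)V_n'$ for large $n$. By Lemma \ref{kellogg}, an admissible function orthogonal to this space has $z\geq m'+1\geq m$. This proves (ii).

2) The operators $\Phi(np,(n-1)p)$ converge to $\Pi$ in $\mathcal{L}(L^2,X)$. Hence $\Phi(np,(n-1)p)^*V_n$ converges in $L^2$ to $\Pi^*E=E$. The proof of 1) now applies to the time-reversed equation \eqref{adj}, whose coefficients converge locally uniformly.
\end{demo}

\subsection{Differences of solutions, Morse indices and the one-to-one property}

\begin{prop}\label{diff}
Let $u_1\neq u_2$ be bounded entire solutions of \eqref{eq}, and let $\Gamma$ be a hyperbolic critical element.\\
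1) If both tend to $\Gamma$ as $t\to-\infty$ with the same asymptotic phase, then $z(u_1(t)-u_2(t))\leq i(\Gamma)$ for all $t$.\\
2) If both tend to $\Gamma$ as $t\to+\infty$ with the same asymptotic phase, then $z(u_1(t)-u_2(t))\geq d(\Gamma)$ for all $t$.
\end{prop}

\begin{demo}
Let $\gamma$ be the common phase and let $w=u_1-u_2$. By (C), the coefficients \eqref{coef} satisfy the assumption of the corresponding part of Proposition \ref{key}.

1) Let $\chi$ be a $C^1$ parametrization of $W^{uu}$ by a ball of $\Rm^{i(\Gamma)}$, with $\chi(0)=\gamma(0)$. For large $n$ we have $u_j(-np)=\chi(y_{j,n})$, with $y_{j,n}\to0$. Let $V_n$ be the range of the average of $D\chi$ over the segment $[y_{2,n},y_{1,n}]$. Then $V_n$ contains $w(-np)$ and converges to the tangent space of $W^{uu}$ at $\gamma(0)$. So $w(t)$ belongs to $\Phi(t,-np)V_n$, which is a Sturm space of dimension $i(\Gamma)$ for large $n$.

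2) Near $\gamma(0)$, write $W^{ss}=h^{-1}(0)$, where $h$ is a $C^1$ submersion into $\Rm^{d(\Gamma)}$. Let $V_n\subset X^*$ be spanned by the components of the average of $Dh$ over the segment $[u_2(np),u_1(np)]$. Then $V_n$ annihilates $w(np)$ and converges to the conormal space of $W^{ss}$ at $\gamma(0)$. So the admissible function $w(t)$ is orthogonal to $\Phi(np,t)^*V_n$, which is a Sturm space of dimension $d(\Gamma)$ for large $n$.
\end{demo}

\begin{coro}\label{indices}
If there is a connecting orbit $u$ from $\Gamma^-$ to $\Gamma^+$, both hyperbolic, then $d(\Gamma^+)\leq i(\Gamma^-)$.
\end{coro}

\begin{demo}
Let $\gamma^\pm$ be the phases of $u$ at $\pm\infty$, with periods $p_\pm$. By Proposition \ref{diff}, at all times,
$$
z(u-\gamma^-)\leq i(\Gamma^-)\qquad\text{and}\qquad z(u-\gamma^+)\geq d(\Gamma^+)~.
$$
If $\gamma^+=\gamma^-$, we are done. Otherwise, choose $t$ such that $\delta=\gamma^+(t)-\gamma^-(t)$ has only simple zeros. By the pigeonhole principle, there are multiples $t_n\to+\infty$ of $p_+$ which tend to $0$ modulo $p_-$. Then, in $C^1$,
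$$
(u-\gamma^-)(t+t_n)\to\delta\qquad\text{and}\qquad(u-\gamma^+)(t-t_n)\to-\delta~.
$$
Hence $d(\Gamma^+)\leq z(\delta)\leq i(\Gamma^-)$.
\end{demo}

\begin{coro}\label{inj}
If $u$ is a homoindexed orbit, then $Ju$ is one-to-one on $S^1\times\Rm$.
\end{coro}

\begin{demo}
Let $m$ be the common index and let $\tau\neq0$. The solutions $u(\cdot+\tau)$ and $u$ are distinct and have the same limits. By Proposition \ref{diff}, $z(u(t+\tau)-u(t))=m$ for all $t$. By Theorem \ref{thzero}, this difference never has a multiple zero. In other words, $Ju(x,t+\tau)\neq Ju(x,t)$ for all $(x,t)$.
\end{demo}

\section{Automatic transversality}\label{sectrans}

\begin{demo}[Proof of Theorem \ref{th1}]
Statement 1) follows from Corollary \ref{indices}, since $i\leq d$ with equality only for equilibria.

For statement 2), let $u$ be an entire solution with $u(0)\in W^u(\Gamma^-)\cap W^s_{loc}(\Gamma^+)$. If $u$ lies in a critical element, transversality at $u(0)$ is part of hyperbolicity. Otherwise $u$ is a connecting orbit which is not homoindexed, so $d(\Gamma^-)>i(\Gamma^+)$ by 1). Let $\gamma^\pm$ be its phases, with periods $p_\pm$, and let $\Phi$ be the evolution operator of the linearization along $u$. By (C), Proposition \ref{key} applies at both ends.

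Let $V$ be the tangent space of $W^u(\Gamma^-)$ at $u(0)$. Let $V_n$ be the tangent space of $W^u_{loc}(\Gamma^-)$ at $u(-np_-)$, so that $V=\Phi(0,-np_-)V_n$. Since the manifold is of class $C^1$, $V_n$ converges to the tangent space at $\gamma^-(0)$. Thus $V$ is a Sturm space of dimension $d(\Gamma^-)$.

Let $N$ and $N_n$ be the conormal spaces of $W^s_{loc}(\Gamma^+)$ at $u(0)$ and at $u(np_+)$. This manifold is positively invariant, so $\Phi(np_+,0)^*N_n\subset N$. Equality holds because the dimensions agree. Since $N_n$ converges to the conormal space at $\gamma^+(0)$, $N$ is a Sturm space of dimension $i(\Gamma^+)$.

The sum of the two tangent spaces at $u(0)$ is closed and has finite codimension. If it were not $X$, some non-zero $\psi\in N$ would be orthogonal to $V$. We would get
$$
d(\Gamma^-)\leq z(\psi)\leq i(\Gamma^+)~,
$$
a contradiction.
\end{demo}

\section{Generic absence of homoindexed orbits}\label{sechomo}

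We prove Theorem \ref{th2} in four steps.

\medskip
\noindent{\bf Step 1: The generic set.}
Consider the closed balls of $X$ with rational radius and with centre in a fixed countable dense set. For three such balls $B_-,B_0,B_+$ and positive integers $\tau,R$, let $\Fm(B_-,B_0,B_+,\tau,R)$ be the set of $f\in\Gm$ for which \eqref{eq} has an entire solution satisfying
\begin{equation}\label{class}
\begin{gathered}
\sup_t\|u(t)\|_X\leq R~,\qquad u(0)\in B_0~,\\
u(t)\in B_-~\text{ for }t\leq0~,\qquad u(t)\in B_+~\text{ for }t\geq\tau~.
\end{gathered}
\end{equation}
A point of the closure of $\Fm$ is a limit, uniformly with two derivatives, of a sequence in $\Fm$. So each of these countably many sets is closed by (C), and its boundary is closed and nowhere dense. Let $\Om_c$ be the complement of the union of these boundaries. It is generic, and
\begin{equation}\label{persist}
\text{if }f\in\Om_c\text{ belongs to one of the sets }\Fm\text{, then it is interior to }\Fm~.
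\end{equation}
We now assume that some $f\in\Om_c$ has a homoindexed orbit $u$ from $e_-$ to $e_+$, and we seek a contradiction. The common index $m$ is positive, since $W^u(e_-)\neq\{e_-\}$.

\medskip
\noindent{\bf Step 2: The perturbations.}
By Corollary \ref{inj}, for a given $x$, at most two times $t$ satisfy $Ju(x,t)\in\{Je_-(x),Je_+(x)\}$. Hence there is an open set $O\subset S^1\times\Rm^2$ which meets the range of $Ju$ and whose closure avoids the two curves $Je_\pm(S^1)$. Choose open neighbourhoods $\Um_\pm\subset U_{e_\pm}$ of $e_\pm$ such that $J\xi$ avoids $O$ for all $\xi\in\Um_\pm$. Then a perturbation $g\in C_c^\infty(O)$ of $f$ does not change the equation in $\Um_-\cup\Um_+$.

Take balls $B_\pm\subset\Um_\pm$ from our countable family, with $e_\pm$ in their interiors. After a time translation, $u(t)\in B_-$ for $t\leq0$, and $u(t)\in B_+$ for $t$ at least equal to some positive integer $\tau$. In an open neighbourhood $\Wm\subset\Um_+$ of $u(\tau)$, write $W^s_{loc}(e_+)=h^{-1}(0)$, where $h:\Wm\to\Rm^m$ is a $C^1$ submersion. Let $\Phi$ be the evolution operator of the linearization along $u$. We claim that the linear map
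$$
M:g\in C_c^\infty(O)\longmapsto\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}h\big(S_{f+\varepsilon g}(\tau)u(0)\big)\in\Rm^m
$$
is onto.

Let $\ell\in\Rm^m\setminus\{0\}$. The function $\psi(t)=\Phi(\tau,t)^*\big(\ell\cdot Dh(u(\tau))\big)$ is a non-zero solution of \eqref{adj}. By the variation of constants formula,
$$
\ell\cdot M(g)=\int_0^\tau\!\!\int_{S^1}\psi(x,t)\,g(Ju(x,t))\,dx\,dt~.
$$
The set $(Ju)^{-1}(O)$ is a non-empty open subset of $S^1\times(0,\tau)$, and each $\psi(t)$ has finitely many zeros. So this set contains a point $q$ with an open neighbourhood $Q$ on which $\psi$ has a strict constant sign. By Corollary \ref{inj}, $Ju(q)$ lies outside the compact set $Ju\big((S^1\times[0,\tau])\setminus Q\big)$. If $g\geq0$ is a bump function with sufficiently small support around $Ju(q)$, then $\ell\cdot M(g)\neq0$. This proves the claim.

Choose $g_1,\dots,g_m\in C_c^\infty(O)$ whose images under $M$ form a basis of $\Rm^m$. For $\lambda\in\Rm^m$, set $f_\lambda=f+\sum\lambda_jg_j$. The supports being compact, $\lambda\mapsto f_\lambda$ is continuous for the Whitney topology.

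\medskip
\noindent{\bf Step 3: Few parameters keep the connection.}
Apply the implicit function theorem to $(\xi,\lambda)\mapsto h(S_{f_\lambda}(\tau)\xi)$ near $(u(0),0)$, with $\xi$ in the unperturbed manifold $W^u_{loc}(e_-)$. We obtain a number $r>0$, an open neighbourhood $D\subset\Um_-\setminus\{e_-\}$ of $u(0)$ in this manifold, and a $C^1$ map $\Lambda:D\to\{|\lambda|<r\}$ with the following property. For $\xi\in D$ and $|\lambda|<r$, the point $S_{f_\lambda}(\tau)\xi$ lies in $\Wm$, and
\begin{equation}\label{ift}
S_{f_\lambda}(\tau)\xi\in W^s_{loc}(e_+)\quad\Longleftrightarrow\quad\lambda=\Lambda(\xi)~.
\end{equation}

The map $\Lambda$ is constant along the flow. Indeed, let $\xi\in D$, let $\lambda=\Lambda(\xi)$, and let $t\geq0$ be small. Then $S_f(t)\xi\in D$. Since the two semi-flows agree in $\Um_\pm$,
$$
S_{f_\lambda}(\tau)S_f(t)\xi=S_{f_\lambda}(\tau+t)\xi=S_f(t)S_{f_\lambda}(\tau)\xi\in W^s_{loc}(e_+)~.
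$$
So $\Lambda(S_f(t)\xi)=\Lambda(\xi)$. The set $D$ contains no equilibrium, so the differential of $\Lambda$ has a non-trivial kernel at every point. As $\dim D=m$, Sard's lemma for $C^1$ maps between manifolds of equal dimension shows that $\Lambda(D)$ has Lebesgue measure zero in $\Rm^m$.

\medskip
\noindent{\bf Step 4: Conclusion.}
Take a ball $B_0\ni u(0)$ in our family, so small that $B_0\cap W^u_{loc}(e_-)\subset D$. Take also an integer $R\geq\sup_t\|u(t)\|_X$. Then $f\in\Fm(B_-,B_0,B_+,\tau,R)$. By \eqref{persist}, for every small $\lambda$, the equation with non-linearity $f_\lambda$ has a solution $u_\lambda$ satisfying \eqref{class}.

For $t\leq0$ and for $t\geq\tau$, this solution stays in $\Um_-$ and in $\Um_+$ respectively, where it solves the unperturbed equation. Therefore $u_\lambda(0)\in B_0\cap W^u_{loc}(e_-)\subset D$ and $u_\lambda(\tau)\in W^s_{loc}(e_+)$. By \eqref{ift}, $\lambda\in\Lambda(D)$. Thus $\Lambda(D)$ contains a neighbourhood of $0$, which contradicts Step 3. Theorem \ref{th2} is proved.\hfill$\square$

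\section{The non-wandering set}\label{secNW}

Let $f\in\Om_M$ be dissipative, and write $S=S_f$. All critical elements are hyperbolic, and there is no homoindexed orbit. Theorem \ref{th1} therefore gives statement 2) of Theorem \ref{thmain}. It also shows, by \eqref{chain}, that the non-negative integer
$$
\nu(\Gamma)=i(\Gamma)+d(\Gamma)
$$
satisfies $\nu(\Gamma^+)<\nu(\Gamma^-)$ whenever there is a connecting orbit from $\Gamma^-$ to $\Gamma^+$. Because of the global attractor, the forward orbit of any compact set is relatively compact.

\begin{lemma}\label{exit}
Let $\Gamma$ be a critical element and let $B\subset U_\Gamma$ be a closed neighbourhood of $\Gamma$. Let $\eta_n$ converge to a point of $\Gamma$, and assume that the orbit of $\eta_n$ reaches $\partial B$, for the first time at $\sigma_n$. Then a subsequence of $S(\sigma_n)\eta_n$ converges to a point of $W^u(\Gamma)\setminus\Gamma$.
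\end{lemma}

\begin{demo}
By continuity of the semi-flow and invariance of $\Gamma$, we have $\sigma_n\to+\infty$. By compactness and a diagonal extraction, $S(\sigma_n+t)\eta_n$ converges for every $t$ to an entire solution $u(t)$. This solution stays in $B$ for $t\leq0$, and $u(0)\in\partial B$.
\end{demo}

By backward uniqueness, a point of $W^u(\Gamma)\setminus\Gamma$ lies on no critical element.

\begin{lemma}\label{loop}
Assume that $\xi_n\to\xi$, $t_n\to+\infty$ and $S(t_n)\xi_n\to\xi$. Let $\Omega$ be the set of accumulation points of all the sequences $S(s_n)\xi_n$ with $0\leq s_n\leq t_n$. If every orbit starting in $\Omega$ tends to a critical element, then $\xi$ lies on a critical element.
\end{lemma}

\begin{demo}
The set $\Omega$ is closed and contains $\xi$. It is also positively invariant. Indeed, let $S(s_n)\xi_n\to\eta$ along a subsequence, and let $t>0$. If $s_n+t\leq t_n$ infinitely often, then $S(t)\eta\in\Omega$. Otherwise we may assume that $s_n+t-t_n\to r\in[0,t]$, and then $S(t)\eta=S(r)\xi=\lim S(r)\xi_n\in\Omega$.

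Hence $\Omega$ meets some critical elements. Among them, choose $\Gamma$ with the smallest value of $\nu$. Suppose that $\xi\notin\Gamma$, and take a closed neighbourhood $B\subset U_\Gamma$ of $\Gamma$ which does not contain $\xi$. Along a subsequence, points $\eta_n=S(s_n)\xi_n$ with $0\leq s_n\leq t_n$ converge to a point of $\Gamma$. For large $n$, the orbit of $\eta_n$ reaches $\partial B$ before time $t_n-s_n$, since $S(t_n)\xi_n\to\xi$. Lemma \ref{exit} provides a point of $\Omega$ in $W^u(\Gamma)\setminus\Gamma$. Its orbit connects $\Gamma$ to a critical element which meets $\Omega$ and has a smaller value of $\nu$. This contradicts the choice of $\Gamma$.
\end{demo}

\begin{demo}[End of the proof of Theorem \ref{thmain}]
We first show that every orbit tends to a critical element. Let $\xi_0\in X$, and assume that $\omega(\xi_0)$ is not a periodic orbit. Hyperbolic equilibria are isolated and $\omega$-limit sets are connected. So, by Theorem \ref{thPB}, every orbit in $\omega(\xi_0)$ tends to an equilibrium. Given $\xi\in\omega(\xi_0)$, choose times $r_n$ such that $\xi_n=S(r_n)\xi_0\to\xi$ and $t_n=r_{n+1}-r_n\to+\infty$. Lemma \ref{loop} applies, with $\Omega\subset\omega(\xi_0)$. Thus $\xi$ lies on a critical element, which must be an equilibrium. Being connected, $\omega(\xi_0)$ is a single equilibrium.

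The assumption on $\Omega$ in Lemma \ref{loop} is therefore always satisfied. It follows that the non-wandering set is the union of the critical elements. This set is closed and contained in the global attractor, so it is compact.

Finally, suppose that there are infinitely many critical elements. Then some points $\eta_n$, taken on distinct critical elements, converge to a point of a critical element $\Gamma$. Let $B\subset U_\Gamma$ be a closed neighbourhood of $\Gamma$. An orbit which stays in $B$ tends to $\Gamma$, so the orbit of $\eta_n$ reaches $\partial B$ for large $n$. By Lemma \ref{exit}, a sequence of non-wandering points converges to a point of $W^u(\Gamma)\setminus\Gamma$. This point is non-wandering and lies on no critical element, a contradiction.
\end{demo}

\end{document}
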